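\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Avoiding Patterns with One Polynomial Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser and Pramanik proved that the zeros of countably many nondegenerate functions $f_q:(\R^n)^v\to\R^m$ can be avoided by a subset of $\R^n$ of Hausdorff dimension $\frac{m}{v-1}$ and Minkowski dimension $n$. We give a short proof. We start from an explicit compact set that does not depend on the functions, discard part of it, and apply a single generic polynomial map of degree at most $v-1$. Avoidance follows from the implicit function theorem and Fubini's theorem. The map is bi-Lipschitz, so both dimensions are read off from the explicit set. The same Cantor sets also give the theorem of Fraser and Pramanik on functions with a common linear part.
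\end{abstract}

\maketitle

\section{Introduction}

\noindent A set of positive Lebesgue measure contains a similar copy of every finite configuration. Large Hausdorff dimension carries no such guarantee, and this leads to the following problem. Say that $E\subseteq\R^n$ \emph{avoids} a function $f:(\R^n)^v\to\R^m$ if $f(x_1,\dots,x_v)\neq0$ whenever $x_1,\dots,x_v$ are distinct points of $E$. How large can the dimension of such a set be?
\vskip0.1in

\noindent Keleti \cite{K98,K08} and Maga \cite{M10} found sets of full dimension without various linear patterns. M\'ath\'e \cite{M17} obtained dimension $n/d$ for countable families of nonzero polynomials with rational coefficients and degree at most $d$. Fraser and Pramanik \cite{FP18} treated smooth functions with no algebraic structure, and obtained Hausdorff dimension $m/(v-1)$ together with full Minkowski dimension. Their proof iterates a single-scale avoidance algorithm, under the direction of a queue of unfinished tasks. The simplest later proof of the Hausdorff bound known to us is due to Denson, Pramanik and Zahl \cite{DPZ21}, and it applies to rough patterns as well. It replaces the queue by random selection. It still needs a single-scale lemma, an inductive choice of two interlaced sequences of scales, and a Frostman estimate for the resulting set, and it does not address Minkowski dimension. Denson \cite{D21} uses Baire category to produce avoiding Salem sets, in general of smaller dimension.
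\vskip0.1in

\noindent The proof below involves no discretization of the functions and no induction on scales. We fix a compact set $X\subseteq\R^n$ for which $X^{v-1}$ has $m$-dimensional Hausdorff measure zero, and regard
\[
f(P(x_1),\dots,P(x_v))=0,\qquad x_1,\dots,x_v\in X,
\]
as a system of $m$ equations for the coefficients of a polynomial map $P$. If $x_1$ is held fixed, the remaining variables range over $X^{v-1}$, and so the solutions $P$ form a null set. By Fubini's theorem, for almost every $P$ only a negligible part of $X$ can occur as $x_1$. We remove that part.
\vskip0.1in

\noindent The ingredients have precedents. Shmerkin and Suomala \cite[Section 7]{SS20} fix one point and remove a null set to show that fractal percolation of dimension less than $m/(v-1)$ has a subset of full measure avoiding a given regular polynomial map. Deleting the first entry of each bad tuple is also the mechanism of \cite{DPZ21} at each scale. The use of generic polynomials and interpolation on fractal sets, a form of parametric transversality, appears in the embedding theorems of Sauer, Yorke and Casdagli \cite{SYC91}. Closest in method is the almost sure embedding theorem of Bara\'nski, Gutman and \'Spiewak \cite[Theorem 3.1]{BGS20}. Our Proposition \ref{mainprop} is a nonlinear, $v$-point analogue of it, and uses Fubini's theorem in the same way. The contribution of this paper is to show that such a statement, applied once to a suitable set and measure, gives the entire theorem of \cite{FP18}, including the endpoint exponent and the Minkowski dimension. No result of the papers just cited is used in the proofs.

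\subsection{Main results}
We prove Theorems 1.1 and 1.2 of \cite{FP18} in the following form. A set has Minkowski dimension $n$ if its lower and upper Minkowski dimensions both equal $n$.

\begin{theorem}\label{thm-scalar}
Let $\eta>0$ and $v\geq2$. For each $q$ in a countable index set, let $f_q\in C^{r_q}([0,\eta]^v)$ be real-valued, where $1\le r_q<\infty$, and suppose that one of its partial derivatives of order $r_q$ has no zero in $[0,\eta]^v$. Then some compact set $E\subseteq[0,\eta]$ of Hausdorff dimension $\frac1{v-1}$ and Minkowski dimension $1$ avoids every $f_q$.
\end{theorem}

\begin{theorem}\label{thm-vector}
Let $\eta>0$, and let $m,n,v$ be positive integers with $m\leq n(v-1)$. For each $q$ in a countable index set, let $f_q:([0,\eta]^n)^v\to\R^m$ be of class $C^1$, and suppose that $Df_q$ has rank $m$ at every zero $(x_1,\dots,x_v)$ of $f_q$ with distinct entries. Then some compact set $E\subseteq[0,\eta]^n$ of Hausdorff dimension $\frac m{v-1}$ and Minkowski dimension $n$ avoids every $f_q$.
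\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[(a)]
\item The original statements take $v\geq3$ and, in the vector-valued case, $f_q\in C^2$. We need neither restriction.
\item The set $E$ is contained in $P(X)$, where $X$ is explicit and depends only on $n$ and $m/(v-1)$. The polynomial map $P$ is generic rather than explicit. A countable compact subset of $E$ already has full Minkowski dimension.
\end{enumerate}
\vskip0.1in

\noindent The remaining theorem of \cite{FP18} concerns an uncountable family of functions and is independent of the first two. We include it because the same Cantor sets prove it in a few lines.

\begin{theorem}\label{thm-linear}
Let $K>0$ and $v\ge2$, and let $\alpha\in\R^v$ satisfy $\sum_i\alpha_i=0$ and
\begin{equation}\label{alpha}
a:=\min\Bigl\{\Bigl|\sum_{i\in J}\alpha_i\Bigr|:\emptyset\neq J\subsetneq\{1,\dots,v\}\Bigr\}>0.
\end{equation}
Put $A=\frac12\sum_i|\alpha_i|$ and $c(\alpha)=\log2/\log(1+A/a)$. There is a compact set $E\subseteq[0,1]$ of Hausdorff dimension $c(\alpha)$ such that $\alpha\cdot x+G(x)\neq0$ for every $x\in E^v$ whose entries are not all equal, and every function $G$ with $|G(x)|\leq K\sum_{i=2}^v(x_i-x_1)^2$.
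\end{theorem}

\noindent{\em Remark:} Condition \eqref{alpha} is missing from the statement in the arXiv text of \cite{FP18}, but the proof there uses it. It is necessary: if it fails, any two points yield a nonconstant solution of $\alpha\cdot x=0$.

\subsection{Layout}
Section \ref{sec-examples} gives two brief illustrations. Sections \ref{sec-generic} and \ref{sec-proof} contain the complete proof of Theorems \ref{thm-scalar} and \ref{thm-vector}, and Section \ref{sec-linear} that of Theorem \ref{thm-linear}. The appendix, which is not needed for these proofs, shows that the argument also covers the rough patterns of \cite{DPZ21}. Throughout, $\cH^t$ denotes $t$-dimensional Hausdorff measure.

\section{Examples}\label{sec-examples}

\subsection{Isosceles triangles on a curve}
Let $\gamma:[0,\eta]\to\R^d$ be a regular $C^1$ arc, short enough that $\gamma'(t)\cdot\gamma'(t')>0$ for all $t,t'$. The function $f=|\gamma(t_1)-\gamma(t_2)|^2-|\gamma(t_3)-\gamma(t_2)|^2$ satisfies
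\[
\frac{\partial f}{\partial t_1}=2\int_{t_2}^{t_1}\gamma'(t_1)\cdot\gamma'(t)\,dt\neq0\qquad\text{for }t_1\neq t_2.
\]
By Theorem \ref{thm-vector}, the arc has a subset of dimension $1/2$ that spans no isosceles triangle; compare \cite{FP18,DPZ21}. Our proof finds the parameter set inside a quadratic image of one set $X$, which is the same for all arcs.

\subsection{Perturbed three-point patterns}
For $\alpha=(\theta,-1,1-\theta)$ with $0<\theta\leq1/2$, Theorem \ref{thm-linear} gives dimension $\log2/\log(1+1/\theta)$. At $\theta=1/2$ this is the value $\log2/\log3$ obtained in \cite{FP18}. It exceeds the general bound $1/2$ exactly when $\theta>1/3$.

\section{Avoidance of zeros under a generic polynomial map}\label{sec-generic}

\noindent Let $v\ge2$, and let $\cP$ be the space of polynomial maps $\R^n\to\R^n$ of degree at most $v-1$. Listing coefficients identifies $\cP$ with a Euclidean space $\R^N$, which carries Lebesgue measure. For $x=(x_1,\dots,x_v)\in(\R^n)^v$ we write
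\[
P[x]=(P(x_1),\dots,P(x_v)).
\]
Let $\Omega\subseteq(\R^n)^v$ be open and let $f:\Omega\to\R^m$ be $C^1$. A zero of $f$ is \emph{regular} if $Df$ has rank $m$ there. Given $X\subseteq\R^n$, let $B(f,P)$ be the set of first entries of those $x\in X^v$ that have distinct entries and for which $P[x]$ is a regular zero of $f$.

\begin{proposition}\label{mainprop}
Let $X\subseteq\R^n$ be compact with $\cH^m(X^{v-1})=0$, and let $\mu$ be a finite Borel measure on $X$. Then for almost every $P\in\cP$, the set $B(f,P)$ is a Borel set of $\mu$-measure zero.
\end{proposition}

\begin{proof}
Let $W$ be the open set of pairs $(P,x)\in\cP\times(\R^n)^v$ such that $x$ has distinct entries, $P[x]\in\Omega$, and $Df(P[x])$ has rank $m$. The function $F(P,x)=f(P[x])$ is $C^1$ on $W$. The set
\[
S=\{(P,x)\in W:\ x\in X^v,\ F(P,x)=0\}
\]
is relatively closed in $W$, hence $\sigma$-compact. Its projection $\{(P,x_1):x_1\in B(f,P)\}$ is therefore $\sigma$-compact, and in particular Borel. By Fubini's theorem it suffices to show that
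\begin{equation}\label{section-null}
\{P\in\cP:x_1\in B(f,P)\}\ \text{ is Lebesgue null for each }x_1\in X.
\end{equation}

\noindent Fix $x_1$, write $y=(x_2,\dots,x_v)$, and let $S'=\{(P,y):(P,x_1,y)\in S\}$. The set in \eqref{section-null} is the projection of $S'$ to $\cP$. Every open cover of $S'$ has a countable subcover, so we need only show that each point of $S'$ has a neighbourhood in $S'$ whose projection is null.
\vskip0.1in

\noindent At such a point, the derivative of $F$ in $P$ is the linear map $Q\mapsto Q[x]$ followed by $Df(P[x])$. The first map is onto by Lemma \ref{interpolation} below, and the second is onto by the definition of $W$. We can thus split the coefficients of $P$ as $(p,w)\in\R^m\times\R^{N-m}$ so that $\partial F/\partial p$ is invertible at the point. By the implicit function theorem, all nearby solutions of $F=0$ have the form
\[
p=h(w,y),\qquad (w,y)\in U\times V,
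\]
where $U$ and $V$ are closed balls and $h:U\times V\to\R^m$ is Lipschitz. So a neighbourhood of the point in $S'$ projects into the compact set
\[
\Gamma=\{(h(w,y),w):\ w\in U,\ y\in V\cap X^{v-1}\}.
\]
For each $w$, the slice of $\Gamma$ over $w$ is a Lipschitz image of a subset of $X^{v-1}$. It therefore has $\cH^m$-measure zero, which means that it is Lebesgue null in $\R^m$. By Fubini's theorem $\Gamma$ is null, and \eqref{section-null} follows.
\end{proof}

\begin{lemma}[Lagrange interpolation]\label{interpolation}
If $x\in(\R^n)^v$ has distinct entries, then $Q\mapsto Q[x]$ maps $\cP$ onto $(\R^n)^v$.
\end{lemma}

\begin{proof}
Given $z\in(\R^n)^v$, we have $Q[x]=z$ for
\[
Q(u)=\sum_{i=1}^v z_i\prod_{j\neq i}\frac{(u-x_j)\cdot(x_i-x_j)}{|x_i-x_j|^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm-scalar} and \ref{thm-vector}}\label{sec-proof}

\subsection{Reduction to regular zeros}\label{sec-reduction}
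Let $m\le n(v-1)$, and let $\mathcal G$ be any countable family of $C^1$ maps $((0,\eta)^n)^v\to\R^m$. We will find a compact set $E\subseteq(0,\eta)^n$, of Hausdorff dimension $m/(v-1)$ and Minkowski dimension $n$, such that no $v$-tuple of distinct points of $E$ is a regular zero of a member of $\mathcal G$. Taking $\mathcal G=\{f_q\}$ then gives Theorem \ref{thm-vector}.
\vskip0.1in

\noindent For Theorem \ref{thm-scalar}, take $m=n=1$ and use a chain of derivatives, as in \cite{FP18}. For each $q$ there are functions $f_q=g_{q,0},g_{q,1},\dots,g_{q,r_q}$, each a first-order partial derivative of the one before, such that the last has no zero. Let $\mathcal G$ consist of the $C^1$ functions $g_{q,k}$ with $k<r_q$. If $f_q(x)=0$ and $k$ is the least index with $g_{q,k}(x)\neq0$, then $x$ is a regular zero of $g_{q,k-1}\in\mathcal G$. Hence $E$ avoids $f_q$.

\subsection{Construction of $E$}\label{sec-construction}
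For $0<s\leq n$ put
\[
\ell_j=\frac{2^{-jn/s}}{j+1},\qquad j\geq0,
\]
so that $\ell_0=1$ and $\ell_{j+1}<\ell_j/2$. Starting from $[0,1]^n$, replace each cube of generation $j$, which has side $\ell_j$, by its $2^n$ corner cubes of side $\ell_{j+1}$. Let $\Lambda=\Lambda(n,s)$ be the resulting Cantor set, and $\nu$ the probability measure on $\Lambda$ that gives mass $2^{-jn}$ to each cube of generation $j$. The product $\Lambda^k$ is covered by $2^{jnk}$ cubes of side $\ell_j$, and $2^{jnk}\ell_j^{ks}=(j+1)^{-ks}\to0$. Thus
\begin{equation}\label{null-power}
\cH^{ks}(\Lambda^k)=0\qquad\text{for every }k\geq1.
\end{equation}

\noindent Now take $s=m/(v-1)$. Enumerate the countable compact set
\[
T=\bigl(\{0\}\cup\{1/\log k:k=3,4,\dots\}\bigr)^n\subseteq[0,1]^n
\]
as $t_1,t_2,\dots$, and define
\[
X=\Lambda\cup T,\qquad \mu=\nu+\sum_{i\geq1}2^{-i}\delta_{t_i}.
\]
Countably many translates of $\Lambda$ cover $X$, so countably many translates of $\Lambda^{v-1}$ cover $X^{v-1}$. By \eqref{null-power}, $\cH^m(X^{v-1})=0$.
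\vskip0.1in

\noindent Every $P\in\cP$ sufficiently close to the affine map $u\mapsto\frac\eta3(u+(1,\dots,1))$ sends $[0,1]^n$ into $(0,\eta)^n$ and satisfies $\|DP-\frac\eta3I\|\leq\frac\eta6$ there. In particular it is bi-Lipschitz on $[0,1]^n$. Since $\mathcal G$ is countable, Proposition \ref{mainprop} provides such a $P$ for which
\[
B=\bigcup_{g\in\mathcal G}B(g,P)
\]
is a Borel set with $\mu(B)=0$. Each point of $T$ has positive mass, so $B\cap T=\emptyset$. Also $\nu(\Lambda\setminus B)=1$, so by inner regularity there is a compact set $\Lambda'\subseteq\Lambda\setminus B$ with $\nu(\Lambda')>0$. We define the compact set
\[
E=P(\Lambda'\cup T).
\]

\subsection{Absence of solutions}
A $v$-tuple of distinct points of $E$ has the form $P[x]$, where the entries of $x$ are distinct points of $\Lambda'\cup T$. If it were a regular zero of some $g\in\mathcal G$, then $x_1$ would lie in $B$. But $B$ is disjoint from $\Lambda'\cup T$.

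\subsection{Hausdorff dimension of $E$}
Since $P$ is bi-Lipschitz and $T$ is countable, $E$ has the same Hausdorff dimension as $\Lambda'$. This equals $s=m/(v-1)$ by the following standard computation.

\begin{lemma}\label{cantor}
Let $0<s\leq n$. Every compact set $\Lambda'\subseteq\Lambda(n,s)$ with $\nu(\Lambda')>0$ has Hausdorff dimension $s$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{null-power} with $k=1$. Let $0<t<s$. A closed set $U$ with $\ell_{j+1}\leq\operatorname{diam}U<\ell_j$ meets at most $2^n$ cubes of generation $j$. As $\ell_j$ decays exponentially,
\[
\nu(U)\leq2^n2^{-jn}=4^n(j+2)^s\ell_{j+1}^s\leq C\ell_{j+1}^t\leq C(\operatorname{diam}U)^t,
\]
with $C$ independent of $j$. Summing over any cover of $\Lambda'$ by small closed sets gives $\cH^t(\Lambda')\geq\nu(\Lambda')/C>0$.
\end{proof}

\subsection{Minkowski dimension of $E$}
Since $E\subseteq\R^n$ contains a bi-Lipschitz image of $T$, it suffices to show that $T$ has lower Minkowski dimension $n$. Let $0<\delta<1/3$ and $k=\lceil1/\delta\rceil$. For $i\geq k$ we have
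\[
\frac1{\log i}-\frac1{\log(i+1)}\leq\frac1i\leq\delta.
\]
Hence, if $M$ axis-parallel cubes of side $\delta$ cover $T$, the concentric cubes of side $3\delta$ cover $[0,1/\log k]^n$. Comparing volumes gives $M\geq(3\delta\log k)^{-n}=\delta^{-n+o(1)}$ as $\delta\to0$. This completes the proof of Theorems \ref{thm-scalar} and \ref{thm-vector}. \qed

\section{Functions with a common linear part}\label{sec-linear}

\noindent At the end of \cite[Section 5]{FP18}, the vector $\alpha=(1,-2,1)$ is handled with a symmetric Cantor set whose ratios increase to $1/3$. We observe that the same argument works for every $\alpha$, so that no selection of subintervals is needed.

\begin{proof}[Proof of Theorem \ref{thm-linear}]
The positive entries of $\alpha$ sum to $A$ and the negative ones to $-A$. Thus $a\leq A$ and $0<c(\alpha)\leq1$. Let $\Lambda=\Lambda(1,c(\alpha))$, for which
\[
\ell_j=\frac1{j+1}\Bigl(\frac a{a+A}\Bigr)^j.
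\]
Choose $0<\rho\leq1$ with $2Kv\rho<a$ and put $E=\rho\Lambda$. By Lemma \ref{cantor}, $E$ has Hausdorff dimension $c(\alpha)$.
\vskip0.1in

\noindent Let $x=\rho y$, where the entries of $y\in\Lambda^v$ are not all equal. Let $j$ be the last generation in which a single interval $[b,b+\ell_j]$ contains them all. Then
\[
y_i=b+u_i(\ell_j-\ell_{j+1})+e_i,\qquad u_i\in\{0,1\},\quad0\leq e_i\leq\ell_{j+1},
\]
and the $u_i$ are not all equal. Since $\sum_i\alpha_i=0$ and $\ell_j\leq2/(j+2)$,
\[
|\alpha\cdot y|\geq a(\ell_j-\ell_{j+1})-A\ell_{j+1}=\frac{a\ell_j}{j+2}\geq\frac a2\,\ell_j^2.
\]
Therefore $|\alpha\cdot x|\geq\frac12a\rho\ell_j^2>Kv\rho^2\ell_j^2\geq|G(x)|$.
\end{proof}

\section{Appendix}

\noindent The following statement contains \cite[Theorem 1]{DPZ21}, where the hypothesis is placed on the lower Minkowski dimensions of countably many compact pieces of $Z$.

\begin{proposition}
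Let $v\geq2$ and $0<s\leq n$, and let $Z\subseteq(\R^n)^v$ be $\sigma$-compact with $\dim_HZ\leq nv-(v-1)s$. There is a compact set $E\subseteq(0,1)^n$ of Hausdorff dimension $s$ and Minkowski dimension $n$ such that no $v$-tuple of distinct points of $E$ lies in $Z$.
\end{proposition}

\begin{proof}
Choose $0<s_i<s$ with $s_i\to s$. Let $\Lambda_i=i^{-1}\Lambda(n,s_i)$, with its natural probability measure $\nu_i$, and put
\[
X=T\cup\bigcup_{i\ge1}\Lambda_i,\qquad\mu=\sum_{i\ge1}2^{-i}(\nu_i+\delta_{t_i}).
\]
The set $X$ is compact because $0\in T$. Each $\Lambda_i$ has upper Minkowski dimension at most $s_i$, so $X^{v-1}$ is a countable union of sets $Y$ with $\overline{\dim}_MY<(v-1)s$. The product inequality $\dim_H(Y\times Z)\leq\overline{\dim}_MY+\dim_HZ$ \cite[Chapter 7]{F03} gives $\cH^{nv}(X^{v-1}\times Z)=0$.
\vskip0.1in

\noindent Let $B(P)$ be the set of first entries of those $x\in X^v$ with distinct entries and $P[x]\in Z$. We run the proof of Proposition \ref{mainprop} with $m=nv$, with $F(P,x,z)=P[x]-z$, and with $y=(x_2,\dots,x_v,z)$ ranging over $X^{v-1}\times Z$. The derivative of $F$ in $P$ is onto by Lemma \ref{interpolation}. The sets $S$ and $\Gamma$ are $\sigma$-compact, and the slices of $\Gamma$ are Lipschitz images of subsets of $X^{v-1}\times Z$, hence null in $\R^{nv}$. So $B(P)$ is a Borel set with $\mu(B(P))=0$ for almost every $P$.
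\vskip0.1in

\noindent As in Section \ref{sec-construction}, choose such a $P$ that is bi-Lipschitz from $[0,1]^n$ into $(0,1)^n$, and compact sets $\Lambda_i'\subseteq\Lambda_i\setminus B(P)$ with $\nu_i(\Lambda_i')>0$. The set $T\cup\bigcup_i\Lambda_i'$ is compact and disjoint from $B(P)$. It has Minkowski dimension $n$, and Hausdorff dimension $\sup_is_i=s$ by Lemma \ref{cantor}. Its image under $P$ is the required set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS20} Bara\'nski, K., Gutman, Y. and \'Spiewak, A.
\newblock{\em A probabilistic Takens theorem}.
\newblock Nonlinearity, {\bf 33} (2020), 4940--4966; arXiv:1811.05959.

\bibitem{D21} Denson, J.
\newblock{\em Large Salem sets avoiding nonlinear configurations}.
\newblock arXiv:2110.09592.

\bibitem{DPZ21} Denson, J., Pramanik, M. and Zahl, J.
\newblock{\em Large sets avoiding rough patterns}.
\newblock In Harmonic Analysis and Applications, Springer, 2021; arXiv:1904.02337.

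\bibitem{F03} Falconer, K.
\newblock{\em Fractal geometry: mathematical foundations and applications}.
\newblock Second edition, Wiley, 2003.

\bibitem{FP18} Fraser, R. and Pramanik, M.
\newblock{\em Large sets avoiding patterns}.
\newblock Anal. PDE, {\bf 11}, No. 5 (2018), 1083--1111; arXiv:1609.03105.

\bibitem{K98} Keleti, T.
\newblock{\em A 1-dimensional subset of the reals that intersects each of its translates in at most a single point}.
\newblock Real Anal. Exchange, {\bf 24}, No. 2 (1998/99), 843--844.

\bibitem{K08} Keleti, T.
\newblock{\em Construction of one-dimensional subsets of the reals not containing similar copies of given patterns}.
\newblock Anal. PDE, {\bf 1}, No. 1 (2008), 29--33.

\bibitem{M10} Maga, P.
\newblock{\em Full dimensional sets without given patterns}.
\newblock Real Anal. Exchange, {\bf 36}, No. 1 (2010/11), 79--90.

\bibitem{M17} M\'ath\'e, A.
\newblock{\em Sets of large dimension not containing polynomial configurations}.
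\newblock Adv. Math., {\bf 316} (2017), 691--709.

\bibitem{SYC91} Sauer, T., Yorke, J. A. and Casdagli, M.
\newblock{\em Embedology}.
\newblock J. Stat. Phys., {\bf 65} (1991), 579--616.

\bibitem{SS20} Shmerkin, P. and Suomala, V.
\newblock{\em Patterns in random fractals}.
\newblock Amer. J. Math., {\bf 142} (2020), 683--749; arXiv:1703.09553.

\end{thebibliography}
\end{document}
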